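\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ii}{{\rm i}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ai}{\mathfrak a}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{The KPZ--Airy Moment Identity without Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borodin and Gorin showed that the exponential moments of the narrow wedge solution of the KPZ equation are averages of complete symmetric functions over the Airy point process. We give a short proof that uses neither the expansion in Bethe strings nor the known one-point distribution. Both sides turn out to be the same sum over permutations of positive Gaussian integrals.

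\medskip\noindent
\emph{Key words:} KPZ equation; Airy point process; delta Bose gas

\noindent
\emph{Mathematics Subject Classification:} 60B20; 60H15; 33C10
\end{abstract}

\section{Introduction}

The one-point distribution of the Kardar--Parisi--Zhang (KPZ) equation with narrow wedge initial data was found in 2010 by Amir--Corwin--Quastel \cite{ACQ}, Calabrese--Le~Doussal--Rosso \cite{CDR}, Dotsenko \cite{D}, and Sasamoto--Spohn \cite{SS}. Borodin and Gorin \cite{BG} rewrote the answer as an identity between a Laplace transform and an average over the Airy point process. They also proved a companion identity for the moments, which we recall as Theorem~\ref{Theorem_moments}.

We know of two earlier proofs of the moment identity. The original one starts from a nested contour integral for the moments and quotes its expansion as a sum over partitions, or Bethe strings. This expansion is the laborious step: many poles are crossed when the contours are brought together, and one has to show how the residues cancel and recombine, see \cite[Proposition~3.2.1]{BC}, \cite[Proposition~5.1]{BBC}, and \cite{PS}. The second proof, due to Ghosal \cite{Gh}, differentiates the Laplace transform identity at the origin (see also \cite{GS}), and so takes the theorem of \cite{ACQ} as its input.

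This note gives a proof that needs neither ingredient. We let the coupling constant $g$ in the contour integral vary. For $g<0$ all the contours can be placed on the imaginary axis without meeting a pole. The result is a sum over permutations of Gaussian integrals, in which the \emph{lowest} point of every cycle is required to be positive. Each term is an entire function of $g$, and continuing it to $g>0$ replaces ``lowest'' by ``highest''. Inclusion--exclusion then yields the Airy average. We have not seen the intermediate formula, Theorem~\ref{Theorem_cycles}, in the literature.

Several of our tools are borrowed. Continuation in the coupling constant was used by Prolhac and Spohn \cite{PS}, who carry it out by collecting residues and arrive at the strings. Symmetrizing a contour integral into a Cauchy determinant is a standard step in \cite{BC}, and it underlies the matchings with determinantal processes in \cite{B,BO}. The passage from the Airy process to cyclic Gaussian integrals is due to Okounkov \cite{Ok}, and is also used in \cite{BG,KLP}. Expressing such integrals through the extrema of a random walk goes back to Kac \cite{Kac}.

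Our starting point is the same contour integral as in \cite{BG}. Its existing proofs go through the Laplace transform \cite{Gh} or through limits of polymer models \cite{N}, so we add a direct verification in the appendix. We do not reprove the Laplace transform identity: the moments grow too fast to determine the distribution.

\section{The equality of moments}

Let $\ai_1\ge\ai_2\ge\cdots$ be the Airy point process, that is, the point process on $\R$ whose correlation functions are $\det[K(r_i,r_j)]$, where
\[
 K(r,r')=\int_0^\infty \Ai(r+s)\Ai(r'+s)\,ds.
\]
Let $\Z(T,X)$ be the mild solution of the stochastic heat equation driven by space--time white noise,
\[
 \partial_T\Z=\tfrac12\partial_X^2\Z-\Z\dot{\mathcal W},\qquad \Z(0,\cdot)=\delta_0,
\]
so that $-\log\Z$ is the narrow wedge solution of the KPZ equation. We write
$h_k(x_1,x_2,\dots)=\sum_{i_1\le\dots\le i_k}x_{i_1}\cdots x_{i_k}$.

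\begin{Theorem}[{\cite[Theorem~2.2]{BG}}]\label{Theorem_moments}
Let $C>0$ and $T=2C^3$. For every $k\ge1$,
\begin{equation}\label{eq_main}
 \E\, h_k\big(e^{C\ai_1},e^{C\ai_2},\dots\big)=e^{kT/24}\,\frac{\E\,\Z(T,0)^k}{k!}.
\end{equation}
\end{Theorem}

We obtain Theorem~\ref{Theorem_moments} from the following formula. Put $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and
\begin{gather*}
 \rho_n(y_1,\dots,y_n)=p_T(y_1-y_2)\,p_T(y_2-y_3)\cdots p_T(y_n-y_1),\\
 v_n(g)=\int_{\R_+^{n-1}}e^{g(x_1+\dots+x_{n-1})}\rho_n(x_1,\dots,x_{n-1},0)\,dx,
\end{gather*}
with $v_1(g)=p_T(0)$. The function $v_n$ is entire in $g$, because $\rho_n(x,0)$ is a nondegenerate Gaussian in $x$. For a permutation $\sigma\in\Sym_k$, let
\[
 D_\sigma=\big\{y\in\R^k:\ \text{every cycle of $\sigma$ contains an index $i$ with $y_i>0$}\big\}.
\]

\begin{Theorem}\label{Theorem_cycles}
For every $T>0$ and $k\ge1$,
\begin{equation}\label{eq_cycles}
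 \E\,\Z(T,0)^k=\sum_{\sigma\in\Sym_k}\ \prod_{\text{cycles $\gamma$ of $\sigma$}}v_{|\gamma|}(1)
 =\sum_{\sigma\in\Sym_k}\int_{D_\sigma}\prod_{i=1}^k e^{-y_i}\,p_T(y_i-y_{\sigma(i)})\,dy.
\end{equation}
\end{Theorem}

All terms in \eqref{eq_cycles} are positive, and the well-known growth rate of the moments \cite{Kar} can be read off directly. The next statement is not used in the proofs of the theorems.

\begin{Corollary}
Let $b$ be a standard Brownian bridge on $[0,n]$. The $n$th cumulant of $\Z(T,0)$ equals
\[
 \frac{(n-1)!}{\sqrt{2\pi nT}}\;e^{T(n^3-n)/24}\;
 {\rm Prob}\Big(b(i)+\tfrac12\sqrt T\,i(n-i)>0\ \text{ for } i=1,\dots,n-1\Big).
\]
In particular, $\E\,\Z(T,0)^k\sim (k-1)!\,(2\pi kT)^{-1/2}e^{T(k^3-k)/24}$ as $T\to\infty$.
\end{Corollary}

\begin{proof}
There are $(n-1)!$ cycles on a set of $n$ elements. Hence the first equality in \eqref{eq_cycles} is the moment--cumulant relation, with cumulants $(n-1)!\,v_n(1)$. The function $\rho_n(x,0)/p_{nT}(0)$ is the density of the Gaussian vector $x_i=\sqrt T\,b(i)$, $0<i<n$. The weight $e^{\sum x_j}$ shifts the mean of $x_i$ to ${\rm Cov}(x_i,\sum x_j)=Ti(n-i)/2$, and multiplies the total mass by $\exp\big(\frac12{\rm Var}\sum x_j\big)=e^{T(n^3-n)/24}$. This gives the formula. As $T\to\infty$ the probability tends to $1$. Since $n^3-n$ is strictly superadditive, the permutations with one cycle dominate in \eqref{eq_cycles}.
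\end{proof}

\section{Proofs of Theorems \ref{Theorem_moments} and \ref{Theorem_cycles}}

\begin{proof}[Proof of Theorem \ref{Theorem_cycles}]
For $g\in\mathbb C$ define
\[
 J(g)=\int_{a_1+\ii\R}\frac{dz_1}{2\pi\ii}\cdots\int_{a_k+\ii\R}\frac{dz_k}{2\pi\ii}\;
 \prod_{i<j}\frac{z_i-z_j}{z_i-z_j-g}\;\prod_{j=1}^k e^{Tz_j^2/2},
\]
where the real numbers $a_j$ satisfy $a_i-a_j>\operatorname{Re}g$ for all $i<j$. By Cauchy's theorem the integral does not depend on the choice of such $a_j$, and therefore $J$ is entire. The contour integral formula for the moments (\cite{BC,N,Gh}, or the appendix) states that
\begin{equation}\label{eq_contour}
 \E\,\Z(T,0)^k=J(1).
\end{equation}

We first compute $J(-c)$ for $c>0$. In this case we may take all $a_j=0$, so the integrand can be averaged over permutations of the $z_j$. Write
\[
 \prod_{i<j}\frac{z_i-z_j}{z_i-z_j+c}=\prod_{i\ne j}\frac{z_i-z_j}{z_i-z_j+c}\;\cdot\;\prod_{i>j}\frac{z_i-z_j+c}{z_i-z_j}.
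\]
The first factor on the right is symmetric, and equals $c^k\det\big[(c+z_i-z_j)^{-1}\big]$ by Cauchy's determinant formula. The second factor averages to $1$: its numerator is its denominator plus terms of degree less than $\binom k2$, and antisymmetrization kills such terms. In the $i$th row of the determinant we substitute $(c+z_i-z_j)^{-1}=\int_0^\infty e^{-y_i(c+z_i-z_j)}dy_i$. We then integrate over the $z_j$ using $\int_{\ii\R}e^{Tz^2/2+xz}\frac{dz}{2\pi\ii}=p_T(x)$. All integrals converge absolutely, and we get
\begin{equation}\label{eq_repulsive}
 J(-c)=c^k\int_{\R_+^k}e^{-c\sum y_i}\det\big[p_T(y_i-y_j)\big]_{i,j=1}^k\,dy.
\end{equation}

The key observation is that, for $c>0$,
\begin{equation}\label{eq_minmax}
 \int_{\min y_i>0}e^{-c\sum y_i}\rho_n(y)\,dy=\frac{v_n(-c)}{c},\qquad
 \int_{\max y_i>0}e^{-c\sum y_i}\rho_n(y)\,dy=\frac{v_n(c)}{c}.
\end{equation}
Indeed, by cyclic symmetry we may assume, at the cost of a factor $n$, that the extremum is $y_n$. For $i<n$ put $y_i=y_n+x_i$ in the first integral and $y_i=y_n-x_i$ in the second, with $x_i>0$. In both cases $\rho_n(y)=\rho_n(x,0)$, and the integration over $y_n$ contributes $n\int_0^\infty e^{-cny_n}dy_n=1/c$.

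Now expand the determinant in \eqref{eq_repulsive}. The term of $\sigma$ factors over the cycles of $\sigma$. By the first formula in \eqref{eq_minmax}, a cycle of length $n$ contributes $(-1)^{n-1}c^n\,v_n(-c)/c$. Thus
\[
 J(g)=\sum_{\sigma\in\Sym_k}\ \prod_{\text{cycles $\gamma$ of $\sigma$}}g^{|\gamma|-1}v_{|\gamma|}(g)
\]
for all $g<0$. Both sides are entire, so the equality holds at $g=1$ as well. This is the first equality in \eqref{eq_cycles}. The second one follows from the second formula in \eqref{eq_minmax} with $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_moments}]
For $m\ge1$ consider the kernels
\[
 A_m(y,y')=e^{T(m^3-m)/24}\,e^{-m(y+y')/2}\,p_{mT}(y-y').
\]
They have two properties:
\begin{gather}
 \int_\R A_m(y,w)A_n(w,y')\,dw=A_{m+n}(y,y'),\label{eq_semigroup}\\
 \frac1C\int_\R e^{mCr}\Ai\Big(r+\frac yC\Big)\Ai\Big(r+\frac{y'}C\Big)\,dr=e^{mT/24}A_m(y,y').\label{eq_Airy}
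\end{gather}
The first is a Gaussian integral. The second is \cite[Lemma~2.6]{Ok}; it is Plancherel's theorem on the line $\operatorname{Re}z=mC/2$ for the transform $\int_\R e^{zr}\Ai(r)\,dr=e^{z^3/3}$.

Grouping equal indices in the definition of $h_k$, we have
\[
 h_k(x_1,x_2,\dots)=\sum_{\ell=1}^k\frac1{\ell!}\sum_{m_1+\dots+m_\ell=k}\ \sum_{i_1,\dots,i_\ell\text{ distinct}}x_{i_1}^{m_1}\cdots x_{i_\ell}^{m_\ell},
\]
where all $m_i\ge1$. At $x_i=e^{C\ai_i}$ the innermost sum has expectation $\int_{\R^\ell}e^{C\sum m_ir_i}\det[K(r_i,r_j)]\,dr$. In the $i$th row we insert the definition of $K$ with $s=y_i/C$, and integrate over the $r_j$ by \eqref{eq_Airy}. Fubini's theorem applies: by the Cauchy--Schwarz inequality, the integral \eqref{eq_Airy} with absolute values is at most ${\rm const}\cdot e^{-m(y+y')/2}$. We obtain
\begin{equation}\label{eq_h}
 e^{-kT/24}\,\E\,h_k\big(e^{C\ai_1},e^{C\ai_2},\dots\big)
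 =\sum_{\ell=1}^k\frac1{\ell!}\sum_{m_1+\dots+m_\ell=k}\int_{\R_+^\ell}\det\big[A_{m_i}(y_i,y_j)\big]_{i,j=1}^\ell\,dy.
\end{equation}

It remains to show that the last sum in \eqref{eq_cycles} is $k!$ times \eqref{eq_h}. Its integrand is $\prod_iA_1(y_i,y_{\sigma(i)})$. Inclusion--exclusion within each cycle gives
\[
 \mathbf 1_{D_\sigma}(y)=\sum_S(-1)^{|S|-{\rm cyc}(\sigma)}\,\mathbf 1\{y_i>0\text{ for all }i\in S\},
\]
where ${\rm cyc}(\sigma)$ is the number of cycles of $\sigma$, and $S$ runs over the subsets of $\{1,\dots,k\}$ that meet every cycle. Each indicator on the right is supported in $D_\sigma$, so each term has a finite integral.

Fix $\sigma$ and $S$. For $i\in S$ let $m_i\ge1$ be minimal with $\sigma^{m_i}(i)\in S$, and put $\tau(i)=\sigma^{m_i}(i)$. Then $\sum m_i=k$, and $\tau$ is a permutation of $S$ with as many cycles as $\sigma$. The sign above is therefore $\operatorname{sgn}\tau$. Integrating out the $y_j$ with $j\notin S$ by \eqref{eq_semigroup}, we see that the pair $(\sigma,S)$ contributes
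\[
 \operatorname{sgn}\tau\int_{\R_+^S}\prod_{i\in S}A_{m_i}(y_i,y_{\tau(i)})\,dy.
\]
Conversely, fix a set $S$ of size $\ell$, a permutation $\tau$ of $S$, and positive integers $(m_i)_{i\in S}$ with sum $k$. These data come from exactly $(k-\ell)!$ permutations $\sigma$: there are $m_i-1$ places between $i$ and $\tau(i)$, and the remaining $k-\ell$ indices fill these places in any order. The sum over $\tau$ is the determinant in \eqref{eq_h}, and there are $\binom k\ell$ sets $S$. Since $\binom k\ell(k-\ell)!=k!/\ell!$, the proof is complete.
\end{proof}

\begin{Remark}
The term $\ell=k$ in \eqref{eq_h} comes from the elementary symmetric function $e_k$, and by \eqref{eq_repulsive} it equals $J(-1)/k!$. Reversing the sign of the coupling constant thus exchanges $e_k$ and $h_k$ on the Airy side.
\end{Remark}

\appendix
\section{The contour integral formula}

For completeness we derive \eqref{eq_contour} from the mild form of the stochastic heat equation. We use only the standard bound $\|\Z(t,x)\|_{L^q}\le{\rm const}(q,T)\,p_t(x)$ for $0<t\le T$ and $q<\infty$, see \cite[Theorem~2.4 and Proposition~2.2]{CD}.

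For $x\in\R^k$ put $P_t(x)=\prod_ip_t(x_i)$. Consider the equation
\begin{equation}\label{eq_Duhamel}
 F(t,x)=P_t(x)+\sum_{i<j}\int_0^tds\int_{\R^k}P_{t-s}(x-y)\,\delta(y_i-y_j)\,F(s,y)\,dy,\qquad 0<t\le T,
\end{equation}
in the class of functions with $|F(t,x)|\le{\rm const}\cdot P_t(x)$. We check that it has at most one solution, and that both the moments and the contour integral solve it.

\medskip\noindent\emph{Uniqueness.}
The integral $\int P_{t-s}(x-y)\delta(y_i-y_j)P_s(y)\,dy$ equals $P_t(x)$ times a value of a Gaussian density with variance $2s(t-s)/t$. Hence, if the difference of two solutions is bounded by $Bt^{n/2}P_t(x)$, it is also bounded by $\beta_nBt^{(n+1)/2}P_t(x)$, where
\[
 \beta_n=\binom k2\frac1{\sqrt{4\pi}}\int_0^1\frac{u^{n/2}\,du}{\sqrt{u(1-u)}}\longrightarrow0\qquad\text{as }n\to\infty.
\]
Iterating from $n=0$, we find that the difference vanishes.

\medskip\noindent\emph{The moments.}
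Fix $t$ and $x$. By the mild equation, the processes $N_i(s)=\int p_{t-s}(x_i-y)\Z(s,y)\,dy$ are continuous martingales on $[0,t]$ with finite moments of all orders. They run from $p_t(x_i)$ to $\Z(t,x_i)$, and
\[
 d\langle N_i,N_j\rangle_s=ds\int_\R p_{t-s}(x_i-y)\,p_{t-s}(x_j-y)\,\Z(s,y)^2\,dy.
\]
Applying It\^o's formula to $N_1\cdots N_k$ and taking expectations gives \eqref{eq_Duhamel} for $F(t,x)=\E\prod_i\Z(t,x_i)$. This function is in the required class by H\"older's inequality.

\medskip\noindent\emph{The contour integral.}
For $x_1\le\dots\le x_k$ let
\[
 U(t,x)=\int_{a_1+\ii\R}\frac{dz_1}{2\pi\ii}\cdots\int_{a_k+\ii\R}\frac{dz_k}{2\pi\ii}\;
 \prod_{i<j}\frac{z_i-z_j}{z_i-z_j-1}\;\prod_{j=1}^ke^{tz_j^2/2+x_jz_j},\qquad a_j-a_{j+1}>1,
\]
and extend $U$ to a symmetric continuous function on $\R^k$. Inside each chamber it solves the heat equation. As in \cite{HO} and \cite[Proposition~6.2.3]{BC}, the one-sided derivatives on the walls satisfy
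\begin{equation}\label{eq_wall}
 (\partial_{x_j}-\partial_{x_{j+1}}-1)\,U=0\qquad\text{at }x_j=x_{j+1}.
\end{equation}
Indeed, this operator cancels the denominator $z_j-z_{j+1}-1$. The contours of $z_j$ and $z_{j+1}$ can then be made to coincide, and the integrand is antisymmetric in these two variables.

To estimate $U$, choose $a_j=-x_j/t-j(1+t^{-1/2})$. Then $|z_i-z_j-1|\ge t^{-1/2}$ for $i<j$, so the product over $i<j$ is $1+O(\sqrt t)$. Moreover,
\[
 \frac1{2\pi}\int_{a_j+\ii\R}\big|e^{tz^2/2+x_jz}\big|\,|dz|=p_t(x_j)\,e^{j^2(1+\sqrt t)^2/2}.
\]
With the product replaced by $1$, the integral would equal $P_t(x)$. Therefore
\begin{equation}\label{eq_estimate}
 U(t,x)=P_t(x)\big(1+O(\sqrt t)\big)\qquad\text{uniformly in }x\in\R^k,\ 0<t\le T.
\end{equation}
The same contours show that the derivatives of $U$ in each chamber have Gaussian decay in $x$, locally uniformly in $t>0$.

Fix $t$ and $x$, and let $\varphi(s)=\int P_{t-s}(x-y)U(s,y)\,dy$ for $0<s<t$. We compute $\varphi'$ by Green's formula in each chamber. The boundary terms with the normal derivative of $P_{t-s}$ cancel between adjacent chambers. By \eqref{eq_wall}, the remaining ones give
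\[
 \varphi'(s)=\sum_{i<j}\int_{\R^k}P_{t-s}(x-y)\,\delta(y_i-y_j)\,U(s,y)\,dy,
\]
with one half of each term coming from each side of the wall. By \eqref{eq_estimate} and the continuity of $U$, we have $\varphi(0+)=P_t(x)$ and $\varphi(t-)=U(t,x)$. So $U$ solves \eqref{eq_Duhamel}, and uniqueness gives $\E\,\Z(T,0)^k=U(T,0)=J(1)$.\qed

\end{document}
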